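# A short proof of the Blanchet–Lam–Zwart theorem on importance sampling for perpetuities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchet, Lam and Zwart proved that a state-dependent importance sampler for the tail of a Markov-modulated perpetuity is asymptotically optimal. We prove their theorem, for the same sampler and under the same hypotheses, from one pathwise inequality and two applications of optional stopping. The proof uses no Kesten–Goldie theorem, renewal theory or regeneration. We also give a short proof of their running-time bound, with an explicit exponent and one hypothesis fewer. Finally, we show that with its parameters held fixed, the sampler has bounded relative error and logarithmic expected running time.

## 1. Setting and results

Statements from Blanchet, Lam and Zwart [1] are numbered as in the arXiv version.

### The model

Let $(X_n)$ be an irreducible Markov chain on a finite set $\mathcal S$. Let $(\xi_n,\eta_n)$ be i.i.d. pairs, independent of the chain. The two coordinates of a pair may be dependent. Write $(\mathcal F_n)$ for the natural filtration, and put

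$$
\gamma_n=\gamma(X_n,\xi_n),\qquad \lambda_n=\lambda(X_n,\eta_n)\ge0,\qquad
S_n=\sum_{k=1}^n\gamma_k,\qquad D_n=\sum_{k=1}^n\lambda_ke^{S_k}.
$$

We want to estimate $\phi(\Delta)=P(D_\infty>1/\Delta)$ for $0<\Delta\le1$ and a given $X_0$.

Let $e^{\psi(s)}$ and $u_s$ be the Perron eigenvalue and right eigenvector of the matrix $\big(E_x[e^{s\gamma_1};X_1=x']\big)_{x,x'}$. As in [1, §8], normalize so that $\min_xu_s(x)=1$. The eigenvalue equation says that

$$
W_n(s)=e^{s\gamma_n-\psi(s)}\,\frac{u_s(X_n)}{u_s(X_{n-1})}
$$

has conditional mean $1$ given $\mathcal F_{n-1}$. Assumptions 1–3 of [1] are:

* **(A1)** $E_xe^{s\gamma_1}<\infty$ for all $x$ and all $s$ near $0$.
* **(A2)** There are $0<\theta<\beta$ with $\psi(\theta)=0$ and $\psi(\beta)<\infty$.
* **(A3)** Under every $P_x$, all moments of $\lambda_1$ are finite.

As in [1], the model is nondegenerate. That is, $\psi'(\theta)>0$, as required in [1, Proposition 1(i)], and the rewards are not all almost surely zero, since otherwise $\phi=0$. We abbreviate $W_n=W_n(\theta)$.

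### The sampler

The rescaled distance to the target, $Z_n=e^{-S_n}(1/\Delta-D_n)$, satisfies

$$
Z_0=1/\Delta,\qquad Z_{n-1}=e^{\gamma_n}(Z_n+\lambda_n). \tag{1}
$$

Let $T=\inf\{n\ge0:Z_n<0\}$, so that $\phi(\Delta)=P(T<\infty)$. Given parameters $0<\rho\le\theta/2$ and $c\ge1$, put

$$
p=2\theta-\rho,\qquad b(x)=c\,\big(u_\theta(x)\,u_{\theta-\rho}(x)\big)^{1/p}.
$$

Call step $n$ *tilted* if $Z_{n-1}>b(X_{n-1})$. Under the sampling law $Q$, a tilted step has density $W_n$ with respect to its conditional law under $P$. Other steps keep their original law. The estimator is

$$
L=L_T\mathbf 1_{\{T<\infty\}},\qquad\text{where }\ L_n=\prod_{k\le n,\ k\text{ tilted}}W_k^{-1}.
$$

This is the State-Dependent Algorithm of [1, §4], written in the coordinates of [1, §6]. Any other normalization of $u_s$ that is bounded away from $0$ and $\infty$ only changes $c$ by a bounded factor.

Since $L_n=dP/dQ$ on $\mathcal F_n$, summing over the events $\{T=n\}$ gives

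$$
E_QL=\phi(\Delta),\qquad E_QL^2=EL. \tag{2}
$$

Here and below, $E$ and $E_x$ refer to the original law $P$.

### Previous results

The main theorem of [1] is the following.

**Theorem** (Blanchet–Lam–Zwart [1, Theorem 3]). *Take*

$$
\rho=1/\log(1/\Delta),\qquad c=(B_2/B_1)\,\rho^{-1-1/(2\theta-\rho)}, \tag{3}
$$

*where $B_1,B_2>0$ satisfy the constraints of [1, Proposition 1]. As $\Delta\to0$, the coefficient of variation of $L$ is $O(c^{2\theta})$. In particular, $L$ is asymptotically optimal: $E_QL^2=O(\phi(\Delta)^{2-\varepsilon})$ for every $\varepsilon>0$.*

Their argument in fact bounds the *squared* coefficient of variation by $O(c^{2\theta})$, and we prove this stronger form. Under the further Assumption 4, that $\operatorname{Var}\gamma(x,\xi_1)>0$ for every $x$, they also bound $E_QT$ by an unspecified power of $\log(1/\Delta)$ [1, Proposition 2]. I know of no other proof of either result.

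Bounded relative error is known for other estimators:

* The estimator of [1, Theorem 2] involves an infinite-horizon indicator, and truncating it introduces bias.
* The estimator of Collamore, Diao and Vidyashankar [2] covers more general recursions with i.i.d. input. It uses an estimate of the stationary law, and is proved consistent.
* Chen, Rhee and Zwart [3] obtain unbiased estimators when $\gamma_1$ is heavy-tailed, so that (A2) fails.

The power-law tail of $D_\infty$ goes back to Kesten [4] and Goldie [5]. Buraczewski and Damek [6] gave a simple proof that the tail constant is positive for i.i.d. input.

### What is new

The constants $C,C_0,C_1,K$ below depend only on the model, never on $\Delta,\rho,c$. The value of $C$ may change from line to line.

**Theorem 1.** *There are $K$ and $C$ such that, whenever $0<\rho\le\theta/2$ and $c\ge K/\rho$,*

$$
E_QL^2\le C\,c^{2\theta}\Delta^{-\rho}\,\phi(\Delta)^2 .
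$$

*With the parameters (3) and arbitrary $B_1,B_2>0$, the squared coefficient of variation is $O(c^{2\theta})$, and $L$ is asymptotically optimal.*

**Theorem 2.** *For all $0<\rho\le\theta/2$ and $c\ge1$, and without Assumption 4,*

$$
E_QT\le C\big(\log(1/\Delta)+c^{2\theta}\big).
$$

**Theorem 3.** *After enlarging $K$, the factor $\Delta^{-\rho}$ in Theorem 1 can be removed. Hence, for $\rho=\theta/2$ and any sufficiently large fixed $c$, the estimator is unbiased, satisfies $E_QL^2=O(\phi(\Delta)^2)$, and takes $O(\log(1/\Delta))$ steps on average.*

Section 2 alone is a complete proof of the Blanchet–Lam–Zwart theorem. The following table compares the arguments.

| Task | In [1] | Here |
|---|---|---|
| Second moment | The Lyapunov criterion of [7], checked by splitting transitions into two cases, estimating each, and balancing a cutoff against $c$ and $\rho$ | The pathwise inequality (7), valid for jumps of every size |
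| Size of $\phi$ | Regeneration cycles, three cycle-moment estimates, a large deviations bound, and Goldie's theorem | One explicit submartingale |
| Running time | Three lemmas, a construction of terminating paths, and an excursion decomposition | One drift inequality |

The exact asymptotic $\phi(\Delta)\sim c_*\Delta^\theta$ of [1, Theorem 1] is neither used nor reproved, because a lower bound suffices. As a result, our proof also covers arithmetic increments, which (A1)–(A3) allow but Goldie's theorem excludes.

The sampler and the process $Z$ come from [1], and $H_n^{-p}$ below is the Lyapunov function of [1]. Perturbing a harmonic function by a smaller term and bounding times by drift are standard techniques; see [8]. Denisov and Wachtel [9] use martingale constructions of this kind for maxima of heavy-tailed random walks.

## 2. Proof of Theorem 1

### Elementary facts

The Perron eigenvalue is simple, so $\psi(s)$ and $u_s$ are continuous on $[0,\beta]$. Hence

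$$
1\le u_s\le C,\qquad W_1(s)\le Ce^{s\gamma_1},\qquad c\le b\le C_0c .
$$

Since $W_1(s)\cdots W_n(s)$ has mean $1$,

$$
C^{-1}e^{n\psi(s)}\le Ee^{sS_n}\le Ce^{n\psi(s)}. \tag{4}
$$

Thus $\psi(s)=\lim_n n^{-1}\log Ee^{sS_n}$ is convex. As $\psi(0)=\psi(\theta)=0$ and $\psi'(\theta)>0$, it is negative on $(0,\theta)$ and positive on $(\theta,\beta]$. Convexity also gives $\psi(\theta-\rho)\le-\kappa\rho$ for $0<\rho\le\theta/2$, where $\kappa=-2\psi(\theta/2)/\theta>0$.

Fix an integer $j\ge2\beta$. The binomial theorem gives

$$
(1+t\lambda)^r\le1+t(1+\lambda)^j\qquad(0\le t\le1,\ \ 0\le r\le j,\ \ \lambda\ge0). \tag{5}
$$

By Hölder's inequality, (A2) and (A3), for each $\beta'<\beta$,

$$
\sup_{x\in\mathcal S,\ 0\le s\le\beta'}E_x\big[e^{s\gamma_1}(1+\lambda_1)^{j+1}\big]<\infty. \tag{6}
$$

### The second moment

Let $H_n=\max\{1,\,Z_n/b(X_n)\}$. On $\{T<\infty\}$ this quantity falls to $H_T=1$, and only tilted steps can lower it. This forces the likelihood ratio to be small.

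**Lemma 1.** *There is $K$ such that, if $c\ge K/\rho$, then $EL\le H_0^{-p}$ for every starting point $(Z_0,X_0)\in\mathbb R\times\mathcal S$.*

*Proof.* If step $n$ is not tilted, then $H_{n-1}=1\le H_n$. If it is tilted, use (1) and the fact that both $Z_n$ and $c$ are at most $b(X_n)H_n$:

$$
b(X_{n-1})H_{n-1}=e^{\gamma_n}(Z_n+\lambda_n)\le e^{\gamma_n}\Big(1+\frac{\lambda_n}{c}\Big)\,b(X_n)H_n. \tag{7}
$$

Raise (7) to the power $p=\theta+(\theta-\rho)$. Since $b^p=c^pu_\theta u_{\theta-\rho}$, the result is

$$
H_{n-1}^p\le W_nR_n\,H_n^p,\qquad\text{where }\ R_n=e^{\psi(\theta-\rho)}\,W_n(\theta-\rho)\Big(1+\frac{\lambda_n}{c}\Big)^p .
$$

Multiplying over all steps up to $T$ gives

$$
L\le H_0^{-p}\prod_{n\le T,\ n\text{ tilted}}R_n\qquad\text{on }\{T<\infty\}. \tag{8}
$$

Take $K\ge\theta$, so that $c\ge1$. By (5) with $t=1/c$, and (6),

$$
E[R_n\mid\mathcal F_{n-1}]\le e^{-\kappa\rho}(1+C_1/c).
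$$

This is at most $1$ if also $K\ge C_1/\kappa$. Whether step $n$ is tilted is known at time $n-1$. So the running product of the $R_n$ over tilted steps is a nonnegative supermartingale starting at $1$. Optional stopping and Fatou's lemma, applied to (8), finish the proof. ∎

### The probability

The next bound is classical in nature. Its first half is the Cramér–Lundberg lower bound, which we prove without estimating any overshoot.

**Lemma 2.** $\phi(\Delta)\ge\Delta^\theta/C$.

*Proof.* Fix $\alpha\in(\theta,\beta)$, and for $y>0$ let

$$
f(y,x)=y^\theta u_\theta(x)+y^\alpha u_\alpha(x)-y^\beta u_\beta(x).
$$

The highest power has a negative coefficient, so $f(y,x)\le C\min\{1,y^{\theta/2}\}$ for all $y>0$. The eigenvalue equation gives

$$
E_xf(ye^{\gamma_1},X_1)-f(y,x)=(e^{\psi(\alpha)}-1)\,y^\alpha u_\alpha(x)-(e^{\psi(\beta)}-1)\,y^\beta u_\beta(x).
$$

Since $\psi(\alpha)>0$ and $\alpha<\beta$, there is $y_*\in(0,1]$ such that, for all $x$ and all $y\le y_*$, this difference is nonnegative and $f(y,x)\ge y^\theta$.

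Given $r\ge1$, put $y=y_*/r$ and $\tau=\inf\{n:e^{S_n}>r\}$. Then $f(ye^{S_n},X_n)$, stopped at $\tau$, is a submartingale. Hence

$$
(y_*/r)^\theta\le Ef\big(ye^{S_{n\wedge\tau}},X_{n\wedge\tau}\big)\le C\,P(\tau<\infty)+C\,Ee^{\theta S_n/2}.
$$

The last term tends to $0$ by (4), so $P(\tau<\infty)\ge r^{-\theta}/C$.

Let $\ell=|\mathcal S|$. By irreducibility, from any state a positive reward occurs within $\ell$ steps with positive probability. So there is $d\in(0,1]$ with

$$
\min_xP_x(D_\ell>d)>0. \tag{9}
$$

Take $r=1/(d\Delta)$. By the strong Markov property at $\tau$,

$$
\phi(\Delta)\ge P(\tau<\infty)\,\min_xP_x(D_\ell>d)\ge\Delta^\theta/C. \qquad∎
$$

### Conclusion

We have $H_0\ge1/(C_0c\Delta)$. By (2) and the two lemmas,

$$
E_QL^2\le(C_0c\Delta)^{2\theta-\rho}\le C\,c^{2\theta}\Delta^{-\rho}\phi(\Delta)^2. \tag{10}
$$

For the parameters (3), $c\rho\to\infty$, so (10) applies for all small $\Delta$. Also $\Delta^{-\rho}=e$, so

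$$
E_QL^2/\phi(\Delta)^2=O(c^{2\theta})=O\big(\log^{2\theta+1}(1/\Delta)\big).
$$

Finally, $\phi(\Delta)^2\le E_QL^2$ and the first inequality in (10) give $\phi(\Delta)=O(\Delta^{\theta/2})$. The logarithmic factor is therefore $O(\phi(\Delta)^{-\varepsilon})$ for every $\varepsilon>0$. This proves Theorem 1, and with it the theorem of Blanchet, Lam and Zwart. ∎

## 3. Proof of Theorem 2

Put $M_n=u_\theta(X_n)/Z_n^\theta$, with $M_n=\infty$ if $Z_n\le0$. By (1),

$$
M_n\ge W_nM_{n-1}.
$$

Tilted steps increase $\log M_n$ on average, and both kinds of step increase $M_n^2$ on average. We use a truncated combination of the two.

**Constants.** Call a state $x$ *active* if $P_x(W_1\ne1)>0$. Under Assumption 4 every state is active. In general at least one is. Otherwise $e^{\theta S_n}=u_\theta(X_0)/u_\theta(X_n)$ would be bounded away from $0$, contradicting $Ee^{\theta S_n/2}\to0$.

At an active state, strict Jensen inequalities give $E_x[W_1\log W_1]>0$, $E_xW_1^2>1$ and $E_xW_1^3>1$, with infinite values allowed. By monotone convergence there is $A\ge1$ such that $w_n=\min\{W_n,A\}$ satisfies

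$$
E_x[W_1\log w_1]>0,\qquad E_xw_1^2>1,\qquad E_x[W_1w_1^2]>1 \tag{11}
$$

at every active $x$. By (A1) and (A2), $\log W_n$ is integrable under both $P$ and $Q$.

With $d$ as in (9), let $\bar m=d^{-\theta}\max_xu_\theta(x)\ge1$. Then $M_n>\bar m$ implies $Z_n\le d$. For a constant $B>0$ chosen below, set

$$
G(m)=\log m+Bc^{2\theta}m^2,\qquad V_n=G\big(\min\{M_n,A\bar m\}\big).
$$

Each $V_n$ is $Q$-integrable, $V_n\le Cc^{2\theta}$, and $V_0\ge-\theta\log(1/\Delta)$.

**Drift.** Condition on $\mathcal F_{n-1}$, and write $x=X_{n-1}$ and $m=\min\{M_{n-1},\bar m\}$. Since $G$ is increasing,

$$
V_n\ge G(mw_n),\qquad V_{n-1}\le G(m)+Cc^{2\theta}\mathbf 1_{\{Z_{n-1}\le d\}}.
$$

Consider the difference

$$
G(mw_n)-G(m)=\log w_n+Bc^{2\theta}m^2(w_n^2-1).
$$

It vanishes if $x$ is inactive. If $x$ is active, we bound its conditional $Q$-mean using (11).

* For a tilted step, the mean is at least $E_x[W_1\log w_1]>0$.
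* For an untilted step, $m\ge(C_0c)^{-\theta}$. The mean is then at least $E_x\log w_1+BC_0^{-2\theta}(E_xw_1^2-1)$. Fix $B$ so large that this is positive at all active states.

So, for some $\delta>0$ depending only on the model,

$$
E_Q[V_n-V_{n-1}\mid\mathcal F_{n-1}]\ge\delta\,\mathbf 1_{\{X_{n-1}\text{ active}\}}-Cc^{2\theta}\mathbf 1_{\{Z_{n-1}\le d\}}.
$$

Let $N$ be the number of times $k<T$ at which $X_k$ is active. Sum the last inequality over $n\le T\wedge n'$ and let $n'\to\infty$:

$$
\delta\,E_QN\le\theta\log(1/\Delta)+Cc^{2\theta}\Big(1+\sum_{k\ge0}Q(k<T,\ Z_k\le d)\Big). \tag{12}
$$

**The remaining sum.** Every step under $Q$ has density at least $\min\{W_n,1\}$ with respect to $P$. So on $\{k<T,\ Z_k\le d\}$, by (9),

$$
Q(T\le k+\ell\mid\mathcal F_k)\ge q:=\min_xE_x\Big[\prod_{i=1}^{\ell}\min\{W_i,1\};\ D_\ell>d\Big]>0 .
$$

The sum in (12) is therefore at most $q^{-1}\sum_kQ(k<T\le k+\ell)\le\ell/q$.

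If all states are active, then $N=T$ and we are done. In general, a step from an inactive state has the same law under $Q$ as under $P$. By irreducibility, the conditional mean wait for the next active state is then bounded by a constant. Hence $E_QT\le C(1+E_QN)$, which completes the proof. ∎

## 4. Proof of Theorem 3

Let $\sigma=\inf\{n\ge0:Z_n\le b(X_n)\}$, so that $\sigma\le T$. On $\{\sigma<\infty\}$ we have $H_\sigma=1$. Lemma 1 and the strong Markov property give

$$
E_QL^2=EL\le E[L_\sigma;\ \sigma<\infty]. \tag{13}
$$

All steps up to $\sigma$ are tilted. We bound the right side with a perturbed power, as in Lemma 2.

Fix $a\in(0,1/2]$ with $\theta+3a<\beta$. Put $Y_n=1/\max\{Z_n,1\}$ and

$$
h_s(y,x)=y^{\theta+s}u_\theta(x)u_s(x),\qquad h=\big(1+\max_x u_{\theta+a}(x)\big)\,h_\theta-h_{\theta+a}.
$$

For $0<y\le1$ we have $y^{2\theta}\le h(y,x)\le Cy^{2\theta}$.

Consider one step from $X_0=x$ and $Z_0=1/y\ge1$. By (1),

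$$
Y_1=ye^{\gamma_1}J,\qquad\text{where }\ J=(Z_1+\lambda_1)Y_1\in(0,\,1+\lambda_1].
$$

Either $Y_1=1$, or $J=1+\lambda_1Y_1$ and (5) applies. In both cases, for $0\le r\le j$,

$$
|J^r-1|\le Y_1(1+\lambda_1)^j\le(ye^{\gamma_1})^{2a}(1+\lambda_1)^{j+1},
$$

where the second inequality uses $Y_1\le Y_1^{2a}$. For $s\in\{\theta,\theta+a\}$, it follows from (6) that

$$
E\big[h_s(Y_1,X_1)/W_1\big]=h_s(y,x)\,e^{\psi(s)}E\big[W_1(s)J^{\theta+s}\big]=h_s(y,x)\big(e^{\psi(s)}+O(y^{2a})\big).
$$

Combining the two values of $s$ gives

$$
E\big[h(Y_1,X_1)/W_1\big]-h(y,x)\le-(e^{\psi(\theta+a)}-1)\,y^{2\theta+a}+Cy^{2\theta+2a}.
$$

Since $\psi(\theta+a)>0$, the right side is nonpositive whenever $Z_0\ge z_*$, for a constant $z_*\ge1$ depending only on the model.

Enlarge $K$ so that $2K/\theta\ge z_*$. Then $b\ge c\ge z_*$. Hence $L_nh(Y_n,X_n)$, stopped at $\sigma$, is a nonnegative $P$-supermartingale. Its initial value is at most $C\Delta^{2\theta}$, and $h(Y_\sigma,X_\sigma)\ge(C_0c)^{-2\theta}$ on $\{\sigma<\infty\}$. Optional stopping, (13) and Lemma 2 now give

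$$
E_QL^2\le C\,c^{2\theta}\Delta^{2\theta}\le C\,c^{2\theta}\phi(\Delta)^2 .
$$

The remaining assertions follow from (2) and Theorem 2. ∎

## References

1. J. Blanchet, H. Lam and B. Zwart, Efficient rare-event simulation for perpetuities, *Stochastic Process. Appl.* **122** (2012), 3361–3392. arXiv:1201.3419.
2. J. F. Collamore, G. Diao and A. N. Vidyashankar, Rare event simulation for processes generated via stochastic fixed point equations, *Ann. Appl. Probab.* **24** (2014), 2143–2175.
3. B. Chen, C.-H. Rhee and B. Zwart, Importance sampling of heavy-tailed iterated random functions, *Adv. Appl. Probab.* **50** (2018). arXiv:1609.03182.
4. H. Kesten, Random difference equations and renewal theory for products of random matrices, *Acta Math.* **131** (1973), 207–248.
5. C. M. Goldie, Implicit renewal theory and tails of solutions of random equations, *Ann. Appl. Probab.* **1** (1991), 126–166.
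6. D. Buraczewski and E. Damek, A simple proof of heavy tail estimates for affine type Lipschitz recursions, *Stochastic Process. Appl.* **127** (2017). arXiv:1604.06943.
7. J. Blanchet and P. Glynn, Efficient rare-event simulation for the maximum of heavy-tailed random walks, *Ann. Appl. Probab.* **18** (2008), 1351–1378.
8. M. Menshikov, S. Popov and A. Wade, *Non-homogeneous Random Walks: Lyapunov Function Methods for Near-Critical Stochastic Systems*, Cambridge University Press, 2016.
9. D. Denisov and V. Wachtel, Martingale approach to subexponential asymptotics for random walks, *Electron. Commun. Probab.* **17** (2012), no. 6, 1–9.
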